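\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bc}{{\bf c}}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}

\begin{document}

\title{The parity of the Motzkin numbers by one involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Deutsch and Sagan which
determines the parity of the Motzkin numbers.  The partial sums of these
numbers count nested pairs of positive integers, and exchanging the two
members of a pair shows that, modulo 2, they obey the recursion defining
the 2-adic order.  The same exchange gives the power of 2 in a Catalan
number and identifies the Motzkin numbers which are divisible by 4.
\end{abstract}

\section{Introduction}

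For $n$ in $\bbN=\{0,1,2,\ldots\}$, the {\it Catalan numbers\/} and the
{\it Motzkin numbers\/} are given by
\begin{equation}
\label{def}
C_n=\frac{1}{n+1}\binom{2n}{n}
\qquad\mbox{and}\qquad
M_n=\sum_{k\ge0}\binom{n}{2k}C_k .
\end{equation}
Deutsch and Sagan~\cite[Theorem 3.1]{ds} found the parity of $M_n$ in
terms of a relative of the Thue-Morse sequence.  They reflect trees having
at most two children per vertex, derive a recursion for the number of
symmetric trees, and finish with an induction in several cases.  They also
point out that the result follows from work of Klazar and Luca~\cite{kl}.

Several other approaches are now available.  Eu, Liu, and Yeh~\cite{ely}
analyze the sum in~\eqref{def} modulo 4 and 8, and Wang and Xin~\cite{wx}
obtain a recursion modulo 8.  Already modulo 2, reducing this sum term by
term calls for the parity of both the Catalan numbers and the binomial
coefficients.  Rowland and Zeilberger~\cite{rz} turn a constant term formula
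into a four-state automaton for $M_n$ modulo 2, from which Rampersad and
Shallit~\cite{rs} verify the theorem by computer.  Krattenthaler and
M\"uller~\cite{km} solve the quadratic equation for the generating function
modulo powers of 2 by means of a Lambert series.

In Section~\ref{Mn} we prove the theorem directly from~\eqref{def}, using
Pascal's rule and the involution $(A,B)\mapsto(B,A)$.  No generating function
or previously known congruence is needed.  Exchanging two subtrees is an old
way to find a parity, used for example in~\cite{ds} and by Ji and
Wilf~\cite{jw}.  Our contribution is the choice of objects on which to make
the exchange.  They are counted by the partial sums of the $M_n$, and their
fixed points are objects of the same kind and half the size, with a single
exception.  So no family of symmetric objects has to be studied.

Deutsch and Sagan also used a group action to prove the classical formula for
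the power of 2 dividing $C_n$.  In Section~\ref{Cn} we replace their group by
the one exchange.  The last section recovers their parity results for three
related sequences and treats $M_n$ modulo 4.

\section{Motzkin numbers}
\label{Mn}

For a positive integer $m$, write $\om(m)$ for its {\it order}, the exponent
of 2 in its prime factorization.  Congruences are modulo 2 unless another
modulus is shown.  As in~\cite{ds}, let $\bc=\{1,3,4,5,7,\ldots\}$ be the set
of positive integers determined by the rule
$$
\mbox{$m\in\bc$ if and only if $m/2\notin\bc$.}
$$
Thus $\bc$ contains the odd numbers and membership alternates under doubling.
In other words, $m\in\bc$ exactly when $\om(m)$ is even.

\begin{thm}[Deutsch and Sagan]
\label{main}
For all $n\in\bbN$,
\begin{equation}
\label{Mom}
M_n\equiv\om(n+1)+\om(n+2).
\end{equation}
Hence $M_n$ is even precisely when $n\in4\bc-1$ or $n\in4\bc-2$.
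\end{thm}

A {\it nested pair\/} is an ordered pair $(A,B)$ where $A$ and $B$ are either
both positive integers or both nested pairs.  Its {\it weight\/} is the sum of
all the integers written in it.  For $m\ge1$, let $D_m$ be the number of
nested pairs of weight $m$.  For example, $D_1=0$, while $D_4=4$ counts
$$
(1,3),\qquad (2,2),\qquad (3,1),\qquad ((1,1),(1,1)).
$$
The one fact we need about $C_k$ is that it counts the ways to bracket a
product of $k+1$ factors~\cite[Section 6.2]{sta}.

\begin{lem}
\label{D}
For $n\ge0$ and $m\ge1$,
\begin{enumerate}
\item[(a)] $M_n=D_{n+2}-D_{n+1}$, and
\item[(b)] $D_m\equiv\om(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A nested pair of weight $m$ with $k+1$ innermost pairs amounts to a
bracketing of these $k+1$ pairs, together with a list of $2k+2$ positive
integers with sum $m$ to fill them.  So
$$
D_m=\sum_{k\ge0}\binom{m-1}{2k+1}C_k .
$$
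Now use $\binom{n+1}{2k+1}-\binom{n}{2k+1}=\binom{n}{2k}$
and~\eqref{def}.

(b) The involution $(A,B)\mapsto(B,A)$ preserves weight, and its fixed points
of weight $m$ are the pairs $(A,A)$ where $A$ is the integer $m/2$ or a nested
pair of weight $m/2$.  Therefore
$$
D_m\equiv
\begin{cases}
0&\mbox{if $m$ is odd,}\\
1+D_{m/2}&\mbox{if $m$ is even.}
\end{cases}
$$
This is the recursion which defines $\om(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two parts of the lemma give~\eqref{Mom}.  So $M_n\equiv\om(m)$, where $m$
is the even one of $n+1$ and $n+2$.  Since $\om(m)\ge1$, this order is even if
and only if $m\in4\bc$.
\end{proof}

The numbers $D_m=M_0+\cdots+M_{m-2}$ are not new.  They form sequence A086615
in~\cite{oeis}, where Deutsch identified them as partial sums.  The closest
precedent we know for part (b) is the congruence
$\Omega(z)^2+\Omega(z)\equiv z/(1-z)$ for $\Omega(z)=\sum_{m\in\bc}z^m$, due to
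Krattenthaler and M\"uller~\cite{km}.  They use it to check that an expression
in $\Omega(z^4)$ solves the Motzkin equation modulo 2.  With nested pairs the
answer does not have to be supplied in advance.

The link with the Thue-Morse sequence can be read off from~\eqref{Mom}.  Let
$\de(m)$ be the sum of the binary digits of $m$, so that the $m$th term $t_m$
of that sequence is $\de(m)$ reduced modulo 2.  Passing from $m-1$ to $m$
erases $\om(m)$ ones and creates one, so
\begin{equation}
\label{de}
\de(m)-\de(m-1)=1-\om(m).
\end{equation}
Taking $m=n+1$ and $m=n+2$ turns~\eqref{Mom} into $M_n\equiv t_n+t_{n+2}$.

\section{Catalan numbers}
\label{Cn}

The next result is Theorem 2.1 of~\cite{ds}, and in substance it goes back to
Kummer~\cite{kum}.

\begin{thm}
\label{cat}
The order of $C_n$ is $\de(n+1)-1$ for every $n\in\bbN$.
\end{thm}

Arithmetically this is immediate from~\eqref{de} and
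$(n+1)C_n=2(2n-1)C_{n-1}$, and we do not claim to improve on that.  The aim of
Deutsch and Sagan was a proof which avoids the product formula.  For this they
let an iterated wreath product act on binary trees, and counted the smallest
orbits with a double factorial identity.  We keep their inequality for digit
sums, but the exchange at the root makes the group and the identity
unnecessary.

\begin{proof}
Let $a_m=C_{m-1}$ be the number of bracketings of $m$ factors.  We show by
induction that $\om(a_m)=d$ where $d=\de(m)-1$, starting from $a_1=1$.  For
$m\ge2$, exchanging the two sides of the outermost product gives
\begin{equation}
\label{a}
a_m=a_{m/2}^2+\sum_{0<i<m/2}2a_ia_{m-i},
\end{equation}
the square being omitted when $m$ is odd.  By induction, the square has order
$2d$ and the $i$th summand has order $\de(i)+\de(m-i)-1$.

Each carry in a binary addition lowers the digit sum by one.  So the order of
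the $i$th summand is at least $d$, with equality exactly when $i$ and $m-i$
split the $d+1$ ones of $m$ into two nonempty sets.  There are $2^d-1$ such
unordered splittings.  If $d\ge1$, then this number is odd and $2d>d$.  If
$d=0$, then $m$ is a power of 2 and the square is the only odd term.  In both
cases an odd number of terms in~\eqref{a} have order $d$ and the rest have
larger order.
\end{proof}

\section{Miscellaneous results}

\subsection{Related sequences}

Three more sequences are considered modulo 2 in~\cite{ds}.  We use the
standard facts~\cite{dsh} that $M_n$ counts the paths from $(0,0)$ to $(n,0)$
with steps $(1,1)$, $(1,0)$, $(1,-1)$ which never go below the $x$-axis, and
also the ordered trees with $n$ edges and at most two children per vertex.

The {\it Motzkin prefix number\/} $P_n$ counts such paths of $n$ steps when the
final height is arbitrary.  A path has three continuations unless it ends on
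the axis, where it has two.  So $P_0=1$ and $P_{n+1}=3P_n-M_n$.  The {\it
Riordan numbers\/}~\cite{ber} are determined by $\ga_0=1$ and
$\ga_{n+1}=M_n-\ga_n$.  The {\it hex tree number\/} $H_n$ counts the trees above
when each only child is placed in one of three positions.

\begin{cor}[Deutsch and Sagan]
Each of $P_n$ and $\ga_n$ is even precisely when $n\in2\bc-1$, and
$H_n\equiv M_n$ for all $n$.
\end{cor}

\begin{proof}
By Lemma~\ref{D}(a), the sequence $1+D_{n+1}$ has the same initial value and
the same recursion modulo 2 as $P_n$ and $\ga_n$.  So
$P_n\equiv\ga_n\equiv1+\om(n+1)$, which is even exactly when $n+1\in2\bc$.
Finally, $H_n$ is a sum of $M_n$ powers of 3.
\end{proof}

\subsection{Motzkin numbers modulo 4}

The following statement was conjectured by Amdeberhan, Deutsch, and
Sagan~\cite{ds} and first proved by Eu, Liu, and Yeh~\cite{ely}.  It follows
by counting the two-element orbits of our involution as well as the fixed
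points.

\begin{thm}[Eu, Liu, and Yeh]
The number $M_n$ is a multiple of $4$ precisely when $n=(4i+1)4^{j+1}-1$ or
$n=(4i+3)4^{j+1}-2$ for some $i,j\in\bbN$.
\end{thm}

\begin{proof}
There are $m-1$ pairs of positive integers with sum $m$.  Sorting the other
nested pairs by the weights of their two members, we get
$$
D_m=m-1+D_{m/2}^2+2\sum_{0<l<m/2}D_lD_{m-l},
$$
again without the square when $m$ is odd.  Call $l$ {\it good\/} if $0<l<m$ and
both $\om(l)$ and $\om(m-l)$ are odd.  By Lemma~\ref{D}(b), the last sum has the
parity of the number $r$ of good $l<m/2$.  If $m$ is odd then no $l$ is good,
and so $D_m\equiv m-1\pmod 4$.

Now let $m=q4^{j+1}$ with $q$ odd.  Then $D_{m/2}$ is odd, so
$D_m\equiv2r\pmod4$.  Since $m/2$ is good, there are $2r+1$ good numbers in
all.  If $4^{j+1}$ divides $l$, then one of $l$ and $m-l$ has order $2j+2$, and
$l$ is not good.  Otherwise $\om(l)=\om(m-l)$.  Thus the good numbers are those
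$l<m$ of order $1,3,\ldots,2j+1$, and
$$
2r+1=q(4^j+\cdots+4+1)\equiv q\pmod4 .
$$
So $D_{m-1}$, $D_m$, $D_{m+1}$ are congruent to $2$, $q-1$, $0$ modulo 4.
Lemma~\ref{D}(a) now gives
$$
M_{m-2}\equiv q-3\pmod4\qquad\mbox{and}\qquad M_{m-1}\equiv1-q\pmod4 .
$$
By Theorem~\ref{main}, every even Motzkin number is of one of these two forms.
\end{proof}

\end{document}
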